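\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Log del Pezzo surfaces of index three]{A short proof of the classification of log del Pezzo surfaces of index three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\lv}{\mathsf{v}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nott}{Notation and terminology}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujita and Yasutake classified the log del Pezzo surfaces of index three in every characteristic. We give a short proof of the whole classification, including the existence of each type, the absence of overlaps and the description of the non-Gorenstein points. We keep their reduction by adjoint divisors, which goes back to Nakayama, and replace the case analysis that follows it.
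\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{log del Pezzo surface} we mean a normal projective surface $S$ with log-terminal singularities and ample $-K_S$. Its \emph{index} is the least $a>0$ for which $aK_S$ is Cartier. The case of index one is classical \cite{D,HW}. Index two was settled over the complex numbers by Alexeev and Nikulin \cite{AN} through K3 surfaces, and in all characteristics by Nakayama \cite{N} through adjoint divisors.

In index three, Ohashi and Taki \cite{OT} treated a class related to K3 surfaces, and Corti and Heuberger \cite{CH} found the deformation families with only $\frac13(1,1)$ points. The complete classification is due to Fujita and Yasutake \cite{FY}. It is a list of $300$ explicit constructions, and we know of no other proof of it. The purpose of this paper is to give a simpler proof, in the same generality and without using any result of \cite{FY}.

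Let $M$ be the minimal resolution of $S$, and set
\[
E:=-3K_{M/S},\qquad N:=-2K_M-E,\qquad H:=-K_M-E.
\]
As in \cite{FY} (see also \cite{F}), we contract $N$-trivial $(-1)$-curves to get a surface $Z$. If $H$ becomes nef, we then contract $H$-trivial $(-1)$-curves to get a surface $X$. The bulk of \cite{FY} determines the possible outcomes. We shorten this part by three observations.
\begin{itemize}
\item
A component of $E$ with coefficient one has $N$-degree $0$ or $1$, and this degree is the same on $Z$. When $H$ is not nef on $Z$, this almost determines the image of $E$.
\item
The morphism $M\to Z$ is easier to study from $M$ than from $Z$. An exceptional fiber without its $(-1)$-curve is either a subchain of $E$ or disjoint from $E$, so one lemma describes all fibers. When $N$ is big, the center of $M\to Z$ splits into a forced part and a freely chosen divisor, and it drops out of the classification. For $Z\to X$ we then need only three kinds of germs and one inequality. Thus two lemmas replace the ten of \cite[\S4]{FY}.
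\item
When $H$ is trivial on $Z$, we contract components of $E$ first. The remaining components then dictate a model. This removes the comparison of plane models in \cite[\S5]{FY}, which its authors regard as their most technical step.
\end{itemize}

The paper is arranged as follows. Sections \ref{prelim} and \ref{pairs} contain standard facts and the reduction to $Z$. Section \ref{local} contains the two local lemmas. In Section \ref{CI} we find the $77$ types for which $H$ is not nef. In Section \ref{CII} we find the $45+115$ types for which $H$ is nef and nontrivial, and in Section \ref{CIII} the $62$ types for which it is trivial. In Section \ref{structure} we conclude that every log del Pezzo surface of index three has exactly one of these $299$ types (Theorem \ref{main}), and we read off its non-Gorenstein points. Our list is that of \cite{FY}, two entries of which describe the same surfaces (Remark \ref{compare}).

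\begin{nott}
The ground field is algebraically closed, of any characteristic. A \emph{pair} $(Y,E)$ consists of a nonsingular projective rational surface and a nonzero divisor $E=A+2B$, where $A$ and $B$ are reduced and have no common component. The \emph{weight} of a curve is its coefficient in $E$. For any pair we set
\[
L:=-3K_Y-E,\qquad N:=-2K_Y-E,\qquad H:=-K_Y-E,
\]
adding the subscript $Y$ when necessary. Then
\begin{equation}\label{id}
2L=3N+E,\qquad 2N=L+H,\qquad N=2H+E.
\end{equation}
For a component $C$ of weight $i$, put $w=w(C):=(E-iC\cdot C)$. If $C$ is nonsingular and rational, adjunction gives
\begin{equation}\label{deg}
\begin{array}{c|ccc}
\text{weight}&(H\cdot C)&(N\cdot C)&(L\cdot C)\\ \hline
1&2-w&4+(C^2)-w&6+2(C^2)-w\\
2&2-(C^2)-w&4-w&6+(C^2)-w.
\end{array}
\end{equation}
The strict transform of $C$ on $Y$ is $C^Y$. The \emph{contact} of two branches is their local intersection number.

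The letter $l$ denotes a line on $\pr^2$ or a fiber of a $\pr^1$-fibration. On the Hirzebruch surface $\F_n$, we write $\sigma$ for a minimal section, and $\sigma_\infty$ and $\tau$ for irreducible members of $|\sigma+nl|$ and $|\sigma+(n+1)l|$. We write $\Phi_e$ for a sum of distinct fibers with weights $1$ or $2$ and total weight $e\geqslant0$.
\end{nott}

\section{Preliminaries}\label{prelim}

\subsection{Eliminations}

A zero-dimensional subscheme $\Delta$ of a nonsingular surface $X$ is \emph{curvilinear} if it lies locally on a nonsingular curve. Its \emph{elimination} $\pi\colon Y\to X$ is obtained by blowing up $k$ times along such a curve at each point $P$ where $\Delta$ has length $k$. The fiber over $P$ is a chain $\Gamma_1,\dots,\Gamma_k$ with self-intersections $-2,\dots,-2,-1$.

Let $C$ be a nonsingular branch through $P$, and let $j$ be the length of $\Delta\cap C$ at $P$. Then $C^Y$ meets $\Gamma_j$, and over $P$ we have
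\begin{equation}\label{pull}
K_{Y/X}=\sum i\Gamma_i,\qquad \pi^*C=C^Y+\sum\min\{i,j\}\Gamma_i.
\end{equation}
Two such branches with disjoint strict transforms have contact $\min\{j,j'\}$. The multiplicity at $P$ of any curve $C$ is $(C^Y\cdot\sum\Gamma_i)$.

A birational morphism $\pi\colon Y\to X$ of nonsingular projective surfaces is an elimination if and only if $-K_Y$ is $\pi$-nef \cite[Proposition 2.9]{N}. Indeed, both conditions say that each exceptional curve is blown up at most once.

\subsection{Rational surfaces}

We use the following standard facts about a nonsingular projective rational surface $Y$.
\begin{enumerate}
\item[(R1)]
If $D$ is nef and $K_Y+D$ is not, then $K_Y+D$ is negative on a $(-1)$-curve, on a line of $Y=\pr^2$, or on a fiber of $Y=\F_n$ \cite{M}.
\item[(R2)]
A nonsingular rational curve $C$ with $(C^2)=0$ is a fiber of a $\pr^1$-fibration. If $(C^2)=1$, then $|C|$ gives a birational morphism to $\pr^2$ which is an isomorphism near $C$.
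\item[(R3)]
A $\pr^1$-fibration can be contracted over its base to a Hirzebruch surface. The contraction can be chosen to be an isomorphism near a given section.
\item[(R4)]
An irreducible curve in $|2\sigma+yl|$ on $\F_n$ has $y\geqslant2n$ and arithmetic genus $y-n-1$. So nonsingular rational bisections exist only for $n\leqslant1$, and on $\F_1$ they lie in $|2\sigma+2l|$. An elementary transformation turns any nontrivial contraction $Y\to\F_0$ into a contraction $Y\to\F_1$ over the same base.
\item[(R5)]
If $-K_Y$ is nef and big and $(K_Y^2)\neq8$, then $Y$ has a birational morphism to $\pr^2$ \cite{D,HW}.
\end{enumerate}

\section{Log del Pezzo surfaces and related pairs}\label{pairs}

The material of this section is known from \cite{N,OT,FY}. We include the proofs.

\subsection{Basic pairs}

\begin{definition}
A pair $(M,E)$ is \emph{basic} if $A+B$ has simple normal crossings, $N$ is nef, $(N\cdot L)>0$, and $(L\cdot C)=0$ for every component $C$ of $E$.
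\end{definition}

Note that $2(N\cdot L)=3(N^2)+(N\cdot E)$. So for nef $N$ the inequality holds as soon as $N$ is big or $(N\cdot E)>0$.

\begin{proposition}\label{basic}
Taking the minimal resolution $M$ and $E:=-3K_{M/S}$ gives a bijection between log del Pezzo surfaces $S$ of index three and basic pairs, both up to isomorphism.
\end{proposition}

\begin{proof}
Start with $S$. It is rational \cite[Proposition 3.6]{N}, and the exceptional curves on $M$ are nonsingular and rational with simple normal crossings \cite[\S3.3]{K}. The divisor $E$ is integral, effective and nonzero, with coefficients less than $3$. The divisor $L$ is the pullback of $-3K_S$, so it is positive on every $(-1)$-curve. Clearly $M\neq\pr^2$, and if $M=\F_n$, then $E\leqslant2\sigma$ and $(N\cdot l)\geqslant2$. Hence $N=K_M+L$ is nef by (R1). Finally $(N\cdot E)=(K_M\cdot E)=-(E^2)/3>0$.

Start now with a basic pair. By \eqref{id}, $L$ is nef and $2(L^2)=3(N\cdot L)>0$. The basepoint free theorem says that if $(M,\Theta)$ is klt, $L$ is Cartier, and $L$ and $L-K_M-\Theta$ are nef and big, then $|bL|$ is free for all large $b$ (\cite[Theorem 3.3]{KM}, \cite[Theorem 0.4]{T}). We apply it with $\Theta=E/3$. It shows that $L$ is the pullback of an ample Cartier divisor under a birational morphism $\alpha\colon M\to S$ onto a normal surface. Since $\alpha$ contracts $E$, this divisor is $-3K_S$, and $K_M+E/3=\alpha^*K_S$. Thus $S$ is a log del Pezzo surface of index three. Every exceptional curve has $(K_M\cdot C)=(N\cdot C)\geqslant0$, so $\alpha$ is the minimal resolution.
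\end{proof}

A \emph{tail} is a $(-2)$-curve of weight one which meets $B$ transversally in one point and meets no other component of $E$.

\begin{lemma}\label{graph}
For a basic pair, each connected component of $E$ is either a $(-3)$-curve of weight one, or a chain of curves of weight two together with at most three tails. A curve $C$ of weight two has $w(C)\leqslant4$ and $(C^2)=w(C)-6$.
\end{lemma}

\begin{proof}
Every component has $(C^2)\leqslant-2$ and $(L\cdot C)=0$. By \eqref{deg} this gives the last assertion, and it gives $((C^2),w)=(-3,0)$ or $(-2,2)$ in weight one. A connected component $D$ of $E$ cannot consist of $(-2)$-curves, because $3(K_M\cdot D)=-(D^2)>0$.

If a curve of weight one has a neighbor of weight one, then all its neighbors have weight one. This would spread over $D$, which would then consist of $(-2)$-curves. So the $(-2)$-curves of weight one are tails. As $w\leqslant4$, the curves of weight two in $D$ form a chain or a cycle. A cycle would again make $D$ a union of $(-2)$-curves. For a chain with $t$ tails we have $\sum(4-w)=4-t$, and this is positive for the same reason.
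\end{proof}

\subsection{Reductions}\label{reduction}

A \emph{reduction} of a basic pair is a birational morphism $\phi\colon M\to Z$ onto a nonsingular surface such that, for $E_Z:=\phi_*E_M$, we have $N_M=\phi^*N_Z$ and $N_Z$ is positive on every $(-1)$-curve. We obtain one by contracting $N$-trivial $(-1)$-curves as long as possible. If $N$ is big, then at each stage these curves are pairwise disjoint by the Hodge index theorem. So in that case the reduction is unique.

Since $-K_M=L_M-N_M$ is $\phi$-nef, $\phi$ is the elimination of a curvilinear subscheme $\Delta\subset Z$. We have
\begin{equation}\label{first}
E_M=\phi^*E_Z-2K_{M/Z},\qquad L_M=\phi^*L_Z-K_{M/Z}.
\end{equation}
In particular $E_Z\neq0$, and
\begin{equation}\label{length}
\deg(\Delta\cap C)=(L_Z\cdot C)
\end{equation}
for every nonsingular component $C$ of $E_Z$. The divisor $L_Z=\phi_*L_M$ is nef and big.

If $H_Z$ is nef, then $N_Z$ is big by \eqref{id}. If $H_Z$ is not nef, then (R1) shows that either $Z=\pr^2$ and $(N\cdot l)\leqslant2$, or $Z=\F_n$ and $(N\cdot l)\leqslant1$. Hence a non-big $N_Z$ is a positive multiple of a fiber of a ruling of $Z=\F_n$.

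\begin{definition}
A curve $C\subset Z$ of weight one is \emph{active} if $(N\cdot C)=1$, and \emph{passive} if $(N\cdot C)=0$.
\end{definition}

Since $(N_Z\cdot C)=(K_M\cdot C^M)$, Lemma \ref{graph} leaves no other possibility. An active curve becomes an isolated $(-3)$-curve of $E_M$, and a passive curve becomes a tail.

\section{Local properties}\label{local}

\subsection{The first contraction}

\begin{lemma}\label{loc1}
Let $\phi\colon M\to Z$ be a reduction, and let $\Delta$ have length $k\geqslant1$ at $Q$. Then one of the following holds near $Q$, where $C$, $C'$, $T$, $T'$ denote nonsingular branches.
\begin{enumerate}
\item[(a)] $E_Z=2C$ and $\Delta\subset C$.
\item[(b)] $E_Z=2C+2C'$ with contact one, $k\geqslant2$, and $\Delta$ meets the two branches in lengths $1$ and $k-1$.
\item[(c)] $E_Z=A$ has a double point, and $\phi$ is the shortest sequence of blowups making $A$ nonsingular.
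\item[(d)] $E_Z=2C+T$ with contact one or two, and $\Delta=T\cap2C$.
\item[(e)] $E_Z=2C+T$ with contact two, $T$ is passive, $k\geqslant3$, and $\Delta$ meets $C$ and $T$ in lengths $k-1$ and $2$.
\item[(f)] $E_Z=2C+T+T'$ and $T$ is passive.
\end{enumerate}
Conversely, for a germ of one of the forms {\rm(a)--(e)}, the divisor $E_M$ defined by \eqref{first} has simple normal crossing support over $Q$, its weights lie in $\{0,1,2\}$, and $\Gamma_k$ has weight zero.
\end{lemma}

\begin{proof}
We have $(E_M\cdot\Gamma_i)=0$ for $i<k$ and $(E_M\cdot\Gamma_k)=2$. The $(-1)$-curve $\Gamma_k$ has weight zero. If some $\Gamma_i$ with $i<k$ has weight zero, then it is disjoint from $E_M$, so its neighbors have weight zero too. Thus $E_M$ contains none or all of $\Gamma_1,\dots,\Gamma_{k-1}$. If it contains none, then it meets the fiber only along $\Gamma_k$, with intersection number two. This gives (a) or (c).

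Suppose that $k\geqslant2$ and $E_M$ contains them all. If $\Gamma_{k-1}$ has weight two, no other component meets $\Gamma_k$. If it has weight one, exactly one other component meets $\Gamma_k$, transversally, and that component has weight one. Among $\Gamma_1,\dots,\Gamma_{k-1}$ the curves of weight one are tails, so they lie at the ends. The others form a chain $R$. If $R$ is empty, then $k=2$ and we have (d) with contact one.

Let $R$ be nonempty. Its members are $(-2)$-curves, so they have $w=4$. Hence each end of $R$ meets, outside $R$, either one curve of weight two or two tails. (If $R$ is irreducible, it counts as both ends.) There are at most three tails, so one end meets a curve $C^M$ of weight two. If the other end does too, we have (b). Otherwise the other end carries two tails, and there are three cases.
\begin{itemize}
\item Both tails are exceptional. Then $k=4$ and $R=\Gamma_2$, and we have (d) with contact two.
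\item Only $\Gamma_1$ is an exceptional tail. Then the other tail meets $\Gamma_2$ and $C^M$ meets $\Gamma_{k-1}$, which is (e).
\item Neither tail is exceptional, or only $\Gamma_{k-1}$ is. Then we have (f).
\end{itemize}

For the converse, \eqref{pull} gives the weights $(0,\dots,0)$ in (a), $(2,\dots,2,0)$ in (b), $(1,0)$ or $(1,2,1,0)$ in (d), and $(1,2,\dots,2,0)$ in (e). In (c) every center is a double point of $A$. So all weights are zero, and at each step $A$ meets only the newest exceptional curve. In particular the sequence is an elimination.
\end{proof}

\begin{corollary}\label{chain}
Each connected component $B'$ of $B_Z$ is a chain of nonsingular rational curves with normal crossings, and $(A\cdot B')\leqslant3$.
\end{corollary}

\begin{proof}
Two branches of $B_Z$ pass through a point of $\Delta$ only in case (b), where they are joined inside $B_M$. So $B'$ comes from a chain in $B_M$ by contracting subchains, and its components stay nonsingular. If that chain has $t$ tails, then \eqref{deg}, applied on $Z$ and on $M$, gives $4-(A\cdot B')=(N\cdot B')=4-t$.
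\end{proof}

The forms (a) and (b) are exactly the curvilinear effective Cartier divisors on the curve $B$; such divisors also appear in index two \cite{N}. Indeed, a Cartier divisor through a node $xy=0$ is given by $x^c+\lambda y^d$ with $\lambda\neq0$. It has length $c+d$, and it is curvilinear if and only if $\min\{c,d\}=1$. We call a curvilinear effective Cartier divisor on $B\setminus A$ a \emph{free part}.

\begin{definition}
A pair $(Z,E)$ is \emph{admissible} if $N$ is nef, big and positive on all $(-1)$-curves, and the following hold.
\begin{enumerate}
\item[(A1)] Each component of $A$ is an active rational curve or a (passive) tail.
\item[(A2)] $A+B$ has at most double points, $B$ has simple normal crossings, and $A$ and $B$ have contact at most two everywhere.
\item[(A3)] For each component $C$ of $B$,
\[
r(C):=(L\cdot C)-\sum_{T\text{ active}}(T\cdot C)\geqslant0.
\]
\end{enumerate}
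A subscheme $\Delta$ is \emph{standard} if it has the form (c) at each singular point of $A$, has the form (d) at each point where an active curve meets $B$, and otherwise is a free part of degree $r(C)$ on each $C$.
\end{definition}

\begin{proposition}\label{adm}
The reductions of basic pairs with big $N$ are exactly the eliminations of standard subschemes on admissible pairs.
\end{proposition}

\begin{proof}
Consider such a reduction. A passive curve $T$ has $(T^2)<0$ by the Hodge index theorem, and $(K_Z\cdot T)=-(L\cdot T)\leqslant0$. It is not a $(-1)$-curve, so it is a $(-2)$-curve with $(L\cdot T)=0$. By \eqref{length} it misses $\Delta$, so it is a tail already on $Z$. This proves (A1) and excludes (e) and (f), and (A2) follows. Active curves become nonsingular and isolated on $M$, so $\Delta$ contains all singular points of $A+B$ lying on them. In (d), the length of $\Delta\cap C$ equals the contact. Now \eqref{length} gives (A3) and shows that $\Delta$ is standard.

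Conversely, eliminate a standard subscheme and define $E_M$ by \eqref{first}. Then $N_M=\phi^*N_Z$ is nef and big. By Lemma \ref{loc1}, it remains to see that $L_M$ is trivial on the components of $E_M$. This is clear for the exceptional ones, which are $(-2)$-curves, and for the passive ones. For components of $B_Z$ it is the definition of $r$. An active curve becomes a nonsingular rational curve with $w=0$ and $N$-degree one, so its $L$-degree is zero by \eqref{deg}.
\end{proof}

Every admissible pair carries standard subschemes. So for big $N$ we only have to list the admissible pairs.

\begin{definition}\label{type}
A node of $B$ is \emph{free} if the free part has positive degrees $r$, $r'$ on the two components through it. Its local degrees $(c,d)$ at this node are either $(0,0)$, or any $c\leqslant r$ and $d\leqslant r'$ with $\min\{c,d\}=1$. This gives $r+r'$ choices. No entry in our lists will have more than one free node.

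A \emph{type} is an entry with all its discrete data fixed, including $(c,d)$, up to renumbering lines and fibers. The positions of points are not part of the type. A star marks the entries in which the two components play the same role. There $(c,d)$ is unordered, and there are $r+1$ choices.
\end{definition}

\subsection{The second contraction}

The following criterion will give existence when $H$ is nef.

\begin{lemma}\label{crit}
Suppose that a pair satisfies {\rm(A1)--(A3)}, that $H$ is nef, and that one of $(H^2)$, $(H\cdot E)$, $(N\cdot E)$ is positive. Then the pair is admissible.
\end{lemma}

\begin{proof}
The divisor $N$ is nonnegative on the components of $A$ by (A1), and on those of $B$ by (A3) and $2N=L+H$. So $N=2H+E$ is nef, and $(N^2)=4(H^2)+2(H\cdot E)+(N\cdot E)>0$. Also $N=H-K_Z$ is positive on $(-1)$-curves.
\end{proof}

Let $(Z,E_Z)$ be admissible with $H_Z$ nef. Let $\psi\colon Z\to X$ be a sequence of contractions of $H$-trivial $(-1)$-curves, and put $E_X:=\psi_*E_Z$. Since $-K_Z=N_Z-H_Z$ is $\psi$-nef, $\psi$ is the elimination of a subscheme $\Delta_X$, and
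\begin{equation}\label{second}
\begin{gathered}
E_Z=\psi^*E_X-K_{Z/X},\\
N_Z=\psi^*N_X-K_{Z/X},\qquad L_Z=\psi^*L_X-2K_{Z/X}.
\end{gathered}
\end{equation}
Thus $E_X\neq0$, and every point of $\Delta_X$ lies on $E_X$. We call a component of $A_X$ active or passive if its strict transform on $Z$ is so. We need only the three simplest germs among those studied in \cite[\S4.2]{FY}.

\begin{lemma}\label{loc2}
Let $\Delta_X$ have length $k\geqslant1$ at $P$.
\begin{enumerate}
\item If $E_X$ is reduced and nonsingular at $P$, then $\Delta_X\subset E_X$ near $P$.
\item If $E_X$ is reduced with a node at $P$, then $k=1$ and $\Gamma_1$ is active.
\item If $E_X=2C$ near $P$ with $C$ nonsingular, and $\Delta_X\cap C$ has length $j$ at $P$, then $P$ is of one of four kinds:
\[
\begin{array}{c|cccc}
\text{letter}&\lp&\la&\lu&\lv\\ \hline
(k,j)&(2,1)&(1,1)&(2,2)&(4,2)\\
\text{weights of }\Gamma_1,\dots,\Gamma_k&(1,0)&(1)&(1,2)&(1,2,1,0)\\
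\text{cost}&2&3&4&4
\end{array}
\]
Here the \emph{cost} is the amount by which $P$ lowers $r(C^Z)$. Moreover $r(\Gamma_2)=2$ for $\lu$, and $r(\Gamma_2)=0$ for $\lv$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{second}, $N$ and $L$ have degrees $1$ and $2$ on $\Gamma_k$ and degree $0$ on the other $\Gamma_i$. In (1), the weight $j-k$ of $\Gamma_k$ is nonnegative, so $j=k$. In (2), $\Gamma_1$ has weight one and meets another curve of weight one. So it is active, and $k=1$.

In (3), the weights $2\min\{i,j\}-i$ lie in $\{0,1,2\}$, so $j\leqslant2$ and $k\leqslant2j$. If $(k,j)=(3,2)$, then $\Gamma_3$ is active and $r(\Gamma_2)=-1$, which is impossible. The cost is $2j$, plus one in case $\la$ for the active curve $\Gamma_1$.
\end{proof}

The \emph{word} of a component $C$ of $B_X$ is the unordered list of the letters on it. If $\Delta_X$ avoids the singular points of $A_X+B_X$ on $C$, then (A3) for $C^Z$ reads
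\begin{equation}\label{budget}
r(C^Z)=(L_X\cdot C)-\sum_{T\subset X\text{ active}}(T\cdot C)-(\text{cost of the word})\geqslant0.
\end{equation}

\section{Classification, I}\label{CI}

In this section $H_Z$ is not nef.

\subsection{The case of big $N$}

\begin{thm}\label{thmA}
The admissible pairs with $H$ not nef are the following, where $A+B$ is required to have at most double points. The letter $C$ denotes a nonsingular conic, and the values of $r$ are in brackets. There are $42$ types.
\[
\begin{array}{c|c|l|c}
Z&N&E&\text{types}\\ \hline
\pr^2&2l&2C\ [10];\quad 2l_1+2l_2\ [5,5]^*&7\\ \hline
\pr^2&l&l_1+\dots+l_5;\quad 2l_1+l_2+l_3+l_4\ [1];&8\\
&&2l_1+2l_2+l_3\ [3,3]^*;&\\
&&2C+l\ [6],\text{ with $l$ secant or tangent}&\\ \hline
\F_0&\sigma+l&\sigma_1+\sigma_2+\sigma_3+l_1+l_2+l_3;&6\\
&&2\sigma_1+\sigma_2+l_1+l_2+l_3\ [0];&\\
&&2\sigma_1+2l_1+\sigma_2+l_2\ [2,2]^*;\quad 2\tau+\sigma+l\ [4]&\\ \hline
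\F_1&\sigma+2l&\sigma+2\tau\ [7];\quad\sigma+2\sigma_\infty+2l\ [5,2];&9\\
&&\sigma+2\sigma_\infty+l_1+l_2\ [3]&\\ \hline
\F_2&\sigma+2l&\sigma+2\tau\ [9];\quad\sigma+2\sigma_\infty+2l\ [6,3]&10\\ \hline
\F_2&\sigma+3l&\sigma+2\sigma_\infty+l\ [6]&1\\ \hline
\F_3&\sigma+4l&\sigma+2\sigma_\infty\ [9]&1
\end{array}
\]
\end{thm}

\begin{proof}
The listed pairs satisfy the definition. For the converse, recall that the components of $A$ have $N$-degree at most one. On $\pr^2$, either $N\sim2l$, $\deg E=4$ and $A=0$, or $N\sim l$, $\deg E=5$ and $A$ consists of lines. This gives the first two rows.

On $\F_n$ we have $N\sim\sigma+(n+s)l$ with $s=(N\cdot\sigma)\geqslant0$, and $s\geqslant1$ if $n\leqslant1$. Then $E\sim3\sigma+(n+4-s)l$. As $(E\cdot l)$ is odd, $A$ has a horizontal component. If its class is $x\sigma+yl$, then $xs+y\leqslant1$. For $n=0$ it follows that $s=1$ and that $A$ consists of members of the two rulings. This gives the third row.

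For $n\geqslant1$, a horizontal curve other than $\sigma$ has $xs+y\geqslant s+n\geqslant2$. So $\sigma$ is the only horizontal component of $A$, and $s\leqslant1$. Thus $E=\sigma+2D+\Phi_e$ for a section $D\neq\sigma$, and comparing classes gives
\[
n+s+2(D\cdot\sigma)+e=4.
\]
If $s=0$, then $\sigma$ is a tail, so $n=2$ and no fiber has weight one. The solutions are the last four rows.
\end{proof}

\subsection{The case of non-big $N$}

\begin{thm}\label{thmB}
The basic pairs with $N$ not big are those obtained by \eqref{first} from the following data. There are $9+23+3=35$ types.
\begin{enumerate}
\item $Z=\F_1$ and $E=2C$ or $2C+l$, with $C\in|2\sigma+2l|$ nonsingular and irreducible. If $l$ is transversal to $C$, then $\Delta$ contains exactly one point of $C\cap l$, in the form {\rm(d)}. If $l$ is tangent, then $\Delta$ has the form {\rm(e)} at $C\cap l$, with $3\leqslant k\leqslant9$.
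\item $Z=\F_n$ with $n\geqslant3$, and $E=2\sigma+2\sigma_\infty+\Phi_{6-n}$ or $2\sigma+2\tau+\Phi_{4-n}$.
\item $Z=\F_3$, and $E=2\sigma+\sigma_\infty+\sigma'_\infty+\Phi_3$ or $\sigma+\sigma_\infty+\sigma'_\infty+\sigma''_\infty$.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, $A+B$ has at most double points, $\Delta$ avoids $\sigma$, and $\Delta$ has the form {\rm(c)} or {\rm(d)} at every singular point of $A+B$ on $A\setminus\sigma$. In all cases the rest of $\Delta$ is a free part, whose degrees are fixed by \eqref{length}.
\end{thm}

Free nodes occur only in (2), where a fiber of weight two meets $\sigma_\infty$. The degrees there are $[5,2]$ for $n=3$ and $[8,2]$ for $n=4$.

\begin{proof}
In each listed case $N\sim ml$ with $m\geqslant1$, so $(N\cdot E)=4m>0$. The sections of weight one are active. A fiber of weight one meets $\Delta$ in length $2=(L\cdot l)$. So the second half of the proof of Proposition \ref{adm} shows that we get a basic pair.

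Conversely, by Section \ref{reduction} we have $N_M\sim ml$ for a $\pr^1$-fibration of $M$. Every contraction onto a Hirzebruch surface over its base is a reduction. A horizontal curve of weight one must be an active section, and it forces $m=1$. The vertical curves of weight one are passive. Since $(E\cdot l)=4$, either $E_M$ contains a section, or its horizontal part is twice a bisection $C$.

In the latter case $C$ is nonsingular and rational on every reduction, by Corollary \ref{chain}. By (R4) we may take $Z=\F_1$. Then $E=2C+\Phi_{2-m}$ and $(L\cdot C)=6+2m$. For $m=1$, the fiber in $E$ meets $\Delta$ in length two, and Lemma \ref{loc1} leaves the possibilities in (1).

In the former case, choose a section in $E_M$ of largest weight, and by (R3) let $\phi$ be an isomorphism near it. It becomes $\sigma\subset\F_n$, and $m=(K_M\cdot\sigma)=n-2$. Hence $n\geqslant3$ and $E\sim4\sigma+(n+6)l$. Any other section of weight one is disjoint from $\sigma$. Comparing classes gives the divisors in (2) and (3).

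The form (e) does not occur, because fibers are transversal to sections. In the form (f), $C$ and $T'$ would be sections of weights two and one. Then $C$ would be $\sigma$, which misses $\Delta$. So $A+B$ has at most double points. Finally, active curves become isolated on $M$, and passive fibers become tails attached to $\sigma$. Hence $\Delta$ contains all singular points of $A+B$ on $A\setminus\sigma$.
\end{proof}

\section{Classification, II}\label{CII}

In this section $H_Z$ is nef and nontrivial.

\begin{thm}\label{thmC}
The admissible pairs with $H$ nef and nontrivial are those obtained by \eqref{second} from the following data. The pair $(X,E_X)$ is one of these, where $H$ is big exactly in {\rm(1)} and {\rm(2)}.
\begin{enumerate}
\item $X=\pr^2$, and $E_X$ is a line, a nonsingular conic, $l_1+l_2$ or $2l$.
\item $X=\F_n$ and $E_X\in|\sigma+el|$, with $E_X\neq\sigma+l_1+l_2$. Here either $n,e\leqslant1$, or $n=2$ and $e\leqslant2$, or $(n,e)=(3,0)$.
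\item $X=\F_1$ and $E_X\in|2\sigma+2l|$ is nonsingular and irreducible; or $X=\F_2$ and $E_X=\sigma+\tau$ or $\sigma+\sigma_\infty+l$; or $X=\F_3$ and $E_X=\sigma+\sigma_\infty$.
\item $X=\F_{|n|}$ and $E_X=2\Sigma+\Phi_e$, where $\Sigma$ is a section with $(\Sigma^2)=-n$, and $0\leqslant e\leqslant n+1$. Here we require $\Delta_X\cap\Sigma=\emptyset$.
\end{enumerate}
The subscheme $\Delta_X$ is subject to the following rules.
\begin{itemize}
\item Each of its points is of a kind described in Lemma \ref{loc2}.
\item On a component $T$ of $A_X$ it has degree $(N_X\cdot T)-1$, so that $T$ is active, or degree $(N_X\cdot T)$, so that $T$ is passive. The second choice is allowed only if $T$ meets $B_X$.
\item On each component of $B_X$ the inequality \eqref{budget} holds.
\end{itemize}
There are $24+21=45$ types with $H$ big, and $5+110=115$ others.
\end{thm}

\begin{proof}
For the listed data, $H_Z=\psi^*H_X$ is nef, and $(H^2)$ or $(H\cdot E)$ is positive. The support of $E_Z$ has simple normal crossings, and the rules give (A1) and (A3). So Lemma \ref{crit} applies.

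Conversely, contract $H$-trivial $(-1)$-curves as long as possible. The divisor $K_X+H_X=-E_X$ is not nef. By (R1), either $X=\pr^2$ and we are in (1), or $X=\F_n$ and $(H\cdot l)\leqslant1$.

Suppose that $X=\F_n$ and $H$ is big. Then $E_X\sim\sigma+el$ with $e\geqslant0$, and
\[
(H\cdot\sigma)=2-e\geqslant0,\qquad (L\cdot\sigma)=6-2n-e\geqslant0.
\]
The first inequality is strict for $n=0$ by bigness, and for $n=1$ by the choice of $X$. This gives the range in (2). For $(n,e)=(2,2)$ we have $(N\cdot\sigma)=(L\cdot\sigma)=0$, so $\Delta_X$ avoids $\sigma$. If moreover $\sigma\leqslant E_X$, then $\sigma$ is a tail, which excludes $\sigma+l_1+l_2$.

Suppose that $H$ is not big. Then $H_Z\sim ml$ for a $\pr^1$-fibration of $Z$, with $m\geqslant1$ and $(E\cdot l)=2$. We may take for $\psi$ any contraction onto a Hirzebruch surface over its base. If the horizontal part of $E_Z$ is $2\Sigma$, we let $\psi$ be an isomorphism near $\Sigma$. Then $m=(H\cdot\Sigma)=2+n-e$ by \eqref{deg}, and we are in (4).

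Otherwise let $T$ be a horizontal component of $A_Z$. Adjunction gives
\[
0<(H\cdot T)=2-2p_a(T)-w(T).
\]
So $T$ is nonsingular and $w(T)\leqslant1$. It is not a tail, so it is active, and $(T^2)=-1-(H\cdot T)$ by \eqref{deg}. There are two cases.
\begin{itemize}
\item $T$ is a section. Then $m\leqslant2$, and we let $\psi$ be an isomorphism near $T$. We get $X=\F_{m+1}$, $T=\sigma$ and $E_X\sim2\sigma+3l$, as in (3).
\item $T$ is a bisection. Then $w(T)=0$. Each contracted curve has $E$-degree one, so it either lies in $E$ and misses $T$, or meets $E$ once transversally. Thus $T$ stays nonsingular and isolated in $E$. Hence $E_X=T$, and we may take $X=\F_1$ by (R4).
\end{itemize}

In every case $A_X+B_X$ has simple normal crossings, and $\Delta_X$ avoids its nodes on $B_X$. So Lemma \ref{loc2} covers all points of $\Delta_X$. It shows that no curve of weight two lies over $A_X\setminus B_X$. Hence a passive curve meets $B$ already on $X$, and the rules follow from (A1) and (A3).

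It remains to count. A curve of weight two other than $\Sigma$ has $L_X$-degree $7$, $5$, $4$ in (1), (2), (4) respectively. The words of cost at most $4$, of cost $5$, and of cost $6$ or $7$ are
\[
\emptyset,\lp,\la,\lp\lp,\lu,\lv;\qquad \lp\la;\qquad
\la\la,\lp\lp\lp,\lp\lu,\lp\lv,\lp\lp\la,\la\lu,\la\lv.
\]
Including the choices at the free node made by $\lu$, we get $20$ types for $2l$ and $9$ for $\sigma+2l$. For reduced $E_X$, the only choice is whether to blow up a node whose two branches have $N_X$-degree at least two. This gives the totals $24$, $21$ and $5$. In (4),
\[
r(\Sigma)=6-n-e-\#\{\text{active fibers}\}\geqslant0,
\]
so $e\leqslant3$. A fiber of weight two gives $6$ types if $r(\Sigma)=0$, and $3r(\Sigma)+10$ types otherwise. The values $e=0,1,2,3$ contribute $8$, $11$, $63$, $28$ types.
\end{proof}

\section{Classification, III}\label{CIII}

In this section $H_Z$ is trivial, so that $E\sim N\sim-K_Z$. Every birational morphism from $Z$ to a nonsingular surface may now serve as $\psi$.

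\begin{thm}\label{thmD}
The admissible pairs with trivial $H$ are those obtained by \eqref{second} from the following data. There are $8+8+3+43=62$ types.
\begin{enumerate}
\item $X=\pr^2$, and $E_X$ is a nodal cubic, a cuspidal cubic, a nonsingular conic with a secant line, or a triangle. The scheme $\Delta_X\subset E_X$ contains all or all but one of the singular points, with length one. Each component $C$ has $(K_{Z/X}\cdot C^Z)=3\deg C-1$.
\item $Z=X=\F_0$ with $B=\tau$ or $\sigma+l$, or $Z=X=\F_2$ with $B=\sigma_\infty$ or $\sigma+l_1+l_2$. Here $A=0$.
\item $X=\F_2$, and either $E_X=2\sigma+2l+l_1+l_2$ with $\Delta_X\subset l_1\cup l_2$ of degree two on each $l_i$, or $E_X=2\sigma+2l+2l_1$ with the word $\lp\lp$ or $\lv$ on $l_1$. In both cases $\Delta_X$ avoids $\sigma\cup l$.
\item $\Delta_X$ is a divisor of degree $g$ on a nonsingular irreducible curve $T$, with multiplicity $b$ at the point $T\cap l$, as follows.
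\[
\begin{array}{c|c|c|c|c|c}
X&E_X&T&g&b&\text{types}\\ \hline
\pr^2&2l+T&\text{line}&3,2&0,\dots,g&16\\
\F_2&\sigma+2l+T&\sigma_\infty&4,3&0,\dots,g&13\\
\F_1&\sigma+2l+T&\sigma_\infty&2&0,1,2&4\\
\F_1&l+T&\text{in }|2\sigma+2l|&6,5&2,\dots,g&9\\
\pr^2&l+T&\text{conic}&5&2&1
\end{array}
\]
In the last two rows $T$ is tangent to $l$.
\end{enumerate}
\end{thm}

There is a free node for $B=\sigma+l$ in (2), with degrees $[4,4]^*$. The others occur for $b=1$ in the first three rows of (4), with degrees $[4,2]$, $[4,1]$; $[2,2]^*$, $[2,1]$; and $[1,1]^*$.

\begin{proof}
In (1) all components of $E_Z$ are active. In the other cases $A_Z+B_Z$ is a tree with simple normal crossings. In (4), $B_Z$ is a chain of $b+1$ curves in the first three rows and of $b-1$ curves in the last two, and $T$ is passive or active as $g=(T^2)+2$ or $(T^2)+1$. A curve of weight two satisfies, by \eqref{deg},
\begin{equation}\label{triv}
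(C^2)=2-w,\qquad (L\cdot C)=2(4-w).
\end{equation}
From this we read off (A1)--(A3) and $(N\cdot E)>0$. So the listed pairs are admissible by Lemma \ref{crit}.

Now let $(Z,E)$ be admissible with $H\sim0$. The divisor $E$ is connected because $H^1(Z,K_Z)=0$. A curve of weight one has $2p_a+w=2$. So it is either all of $E$, or nonsingular with $w=2$.

\smallskip
\noindent\textbf{The case $B=0$.}
All components are active, so their number is $\mu=(K_Z^2)$. For $\mu=1$, $E$ is a rational curve with one node or cusp. For $\mu\geqslant2$, (A2) shows that $E$ is a cycle of $(-1)$-curves, or two tangent $(-1)$-curves.

Contract every second component, $\lfloor\mu/2\rfloor$ in all. The remaining components have nonnegative self-intersection. The new surface has nef and big $-K$, and $(K^2)=\mu+\lfloor\mu/2\rfloor$. This number is never $8$, and it is at most $9$, so $\mu\leqslant6$. By (R5) the surface maps to $\pr^2$. No further component of $E$ can be contracted, so the further centers are nonsingular points of $E_X$. Thus $E_X$ is a cubic with $\lceil\mu/2\rceil$ components and as many singular points, of which $\lfloor\mu/2\rfloor$ are blown up. This is (1).

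\smallskip
\noindent\textbf{The case $B\neq0$.}
A curve of weight one which meets $B$ meets nothing else, since $w=2$. As $E$ is connected, Corollary \ref{chain} shows that $B$ is a single chain $B_1,\dots,B_q$, and that $A$ consists of $t\leqslant3$ disjoint curves, each meeting $B$ once. We call them \emph{leaves}. Active leaves are $(-1)$-curves and passive leaves are $(-2)$-curves. By \eqref{triv} and (A3), we have $w(B_i)\leqslant4$, and $B_i$ carries at most $2(4-w(B_i))$ active leaves. In particular, for $q\geqslant2$ the leaves lie on the ends, with at most two on each end.

If $t=0$, then $-K_Z\sim2B$ and $(K_Z^2)=2(N\cdot B)=8$. So $Z=\F_0$ or $\F_2$, and we are in (2).

Suppose that $q\geqslant2$, $t=2$, and both leaves lie on $B_q$. Then $(B_1^2)=0$, so $B_1$ is a fiber of a fibration for which the $(-2)$-curve $B_2$ is a section. By (R3) we get $X=\F_2$ and $E_X=2\sigma+2l+\Phi_2$, with $\sigma=B_2$ and $l=B_1$. If $q=2$, then $\Phi_2$ consists of the two leaves, which are passive. If $q\geqslant3$, then $\Phi_2=2l_1$, and its word must produce two leaves at cost at most $4$. So the word is $\lp\lp$ or $\lv$. This is (3).

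In the remaining cases we can choose a leaf $T$, and the direction of the chain, so that either $q=1$ or $T$ is the only leaf on $B_q$. We take $T$ active if possible. Contract $B_q,B_{q-1},\dots,B_2$ in this order. Then $(B_1^2)=2-t$, and the $t$ leaves meet $B_1$ transversally at distinct points.
\begin{itemize}
\item If $t=1$, then $|B_1|$ maps to $\pr^2$, and $T$ becomes a line. This is the first row of (4).
\item If $t=2$, then $B_1$ is a fiber and the leaves are disjoint sections. Apply (R3) to the leaf other than $T$. We get the second row if that leaf is passive. We get the third row if it is active, and then $T$ is active too.
\item If $t=3$, let $T_1$ and $T_2$ be the other leaves. By the bound on active leaves we may assume that $T_1$ is passive. Contract $B_1$ and then $T_1$. Now $T_2$ and $T$ have contact two.

If $T_2$ was active, then $q=1$, $T$ was active, and now $(T_2^2)=1$. So $|T_2|$ gives the last row. If $T_2$ was passive, it is now a fiber, and $T$ is a bisection. Contract to a Hirzebruch surface. As we note below, $T$ stays nonsingular, so we reach $\F_0$ or $\F_1$ by (R4). Exchanging $T_1$ and $T_2$ is an elementary transformation, so we may assume that it is $\F_1$. This is the fourth row.
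\end{itemize}
In these constructions each contracted curve meets $T$ once transversally. This is clear for components of $E$. Any other contracted curve has $E$-degree one and misses the components other than $T$. Hence $T$ stays nonsingular and $\Delta_X\subset T$. The degree $g$ is fixed by $((T^Z)^2)=-2$ or $-1$. The multiplicity $b$ is $q-1$ for $t\leqslant2$, and $q+1$ for $t=3$.
\end{proof}

\section{Structure properties}\label{structure}

\begin{thm}\label{main}
Over an algebraically closed field of any characteristic, all data in Theorems \ref{thmA}, \ref{thmB}, \ref{thmC} and \ref{thmD} define log del Pezzo surfaces of index three. (For an admissible pair one eliminates any standard subscheme.) Each of the $299$ types occurs, and every log del Pezzo surface of index three is of exactly one type.
\end{thm}

\begin{proof}
The listed configurations of curves and points exist in every characteristic. By Propositions \ref{basic} and \ref{adm} and the four theorems, it only remains to show that $S$ determines the type.

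Suppose that $N$ is big. Then $S$ determines $(Z,E_Z)$ and $\Delta$. We check that $(Z,E_Z)$ determines the entry. For Theorem \ref{thmA} there is nothing to do.

In Theorem \ref{thmC} (1) and (2), $H$ is big, so $\psi$ is unique by the argument of Section \ref{reduction}. The five cases in (3) have reduced $E_Z$ with different dual graphs. In (4), $H$ determines the fibration and hence $\Sigma$, and $\psi$ contracts exactly the fiber components which miss $\Sigma$.

In Theorem \ref{thmD}, the cases of (1) differ in the number of components or in the singularities of $E_Z$. The cases of (2) are those with $A=0$, and they are distinct pairs. The remaining cases differ in $q$, in the number and position of the leaves, or in the number of active leaves.

Next, $\Delta$ determines $(c,d)$. Its order is well defined outside the starred entries, because the two curves through the free node are distinguished by $r$ or, in Theorem \ref{thmC}, by their $H$-degrees.

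Suppose that $N$ is not big. Then $S$ determines the fibration of $M$, the integer $m$ with $N\sim ml$, and the horizontal part of $E_M$. In Theorem \ref{thmB} (1), the types with $m=1$ differ in the number of components of $B_M$. In (2) and (3), we have $n=m+2$. The curve $\tau$ occurs if and only if two sections in $E_M$ meet, and $\Phi_e$ has a fiber of weight two if and only if $B_M$ has a vertical component.

Finally, consider a free node in (2), with degree $c$ on $\sigma_\infty$ and $d\leqslant2$ on the fiber. The corresponding fiber of $M$ has $\max\{1,c+d\}$ components of weight two. This separates all cases except $(2,1)$ and $(1,2)$. The fiber contains two $(-1)$-curves in the first of these and one in the second.
\end{proof}

\begin{proposition}\label{sing}
The type determines the non-Gorenstein points of $S$ as follows. Each active curve on $Z$ gives a point whose exceptional divisor is a $(-3)$-curve. Each connected component of $B_Z$ gives one more point. Its dual graph is obtained from that chain by these operations.
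\begin{itemize}
\item At a free node, insert $\max\{0,c+d-1\}$ curves of weight two.
\item At each transversal intersection with $A$, attach a tail.
\item At a tangency with $A$, attach a chain of curves of weight two whose last member carries two tails. This chain has length $1$ in the form {\rm(d)} and $k-2$ in the form {\rm(e)}.
\end{itemize}
In the resulting graph, a curve of weight two has self-intersection $w-6$.
\end{proposition}

\begin{proof}
The non-Gorenstein points correspond to the connected components of $E_M$. So the assertion follows from Lemma \ref{graph} and the weights computed in Lemma \ref{loc1}.
\end{proof}

\begin{remark}\label{compare}
We compare our lists with those of \cite{FY}. Theorems \ref{thmA} and \ref{thmB} give the $77$ types of \cite[Theorem 6.1]{FY}. Theorem \ref{thmC} gives the $45$ and $115$ types of \cite[Theorems 7.1 and 8.1]{FY}. The models are the same, except that $[1;2,2]_{0A}$ and $[1;2,2]_{0B}$ appear here as $(n,e)=(0,1)$, after an elementary transformation. Proposition \ref{sing} replaces the tables of \cite[Proposition 10.3]{FY}.

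Theorem \ref{thmD} corresponds to \cite[Theorem 9.1]{FY}. Case (2) consists of the types $[0;2,2]$ and $[2;2,4]$. The other cases are the types $[3]$ with the following subscripts.
\[
\begin{array}{l|l}
(1)&NA,\ NB,\ CA,\ CB,\ AA,\ AB,\ 3A,\ 3B\\
(3)&2C3\\
(4),\text{ row }1&2G1,\ 2G2,\ 2C1,\ 2C2\\
(4),\text{ row }2&2E,\ 2D,\ 2A\ (g=4);\quad 2F2,\ 2B1\ (g=3)\\
(4),\text{ row }3&2F1,\ 2B2\\
(4),\text{ rows }4,5&KB,\ KC;\quad KA
\end{array}
\]
The plane models of \cite{FY} are recovered as follows. On $\F_1$, contract $\sigma$. In (3), and in row 2 with $g=4$, first pass to $\F_1$ by an elementary transformation at a point of $\Delta_X$, taking $T\cap l$ if $b>0$. In row 2 with $g=3$, reach $\F_1$ by exchanging the roles of the two leaves.

The list in \cite[Theorem 9.1]{FY} has $63$ entries because it contains both $[3]_{2D}(1,2)$ and $[3]_{2D}(2,1)$. These belong to the starred entry $(g,b)=(4,1)$ of row 2, where either leaf may be chosen as $T$. So they describe the same surfaces. By Theorem \ref{main} there is no other coincidence.
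\end{remark}

\end{document}
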